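\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathrm{C}^*}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
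\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title[Flows on the continuous Cuntz algebras]{Classification of gauge and quasi-free flows on the continuous Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the gauge flows on Arveson's spectral $\C$-algebras of any two non-trivial product systems are conjugate. We also classify the gapless quasi-free flows on these algebras up to cocycle conjugacy, the invariant being a closed submonoid of $\R$. For product systems of type III, this covers every quasi-free flow. The main step is to show that these flows are equivariantly $\cO_\infty$-stable and that their dual flows have the Rokhlin property.
\end{abstract}

\maketitle

\section*{Introduction}

A flow on a $\C$-algebra usually carries more information than the algebra itself, and deciding how much more is one of the harder tasks in noncommutative dynamics. The general classification theorems of Szab\'o \cite{SzaFlows} and Gabe--Szab\'o \cite{GS} apply to flows with Kishimoto's Rokhlin property \cite{Kis96}. They therefore leave out every flow which is implemented by a positive Hamiltonian in some representation.

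A natural family of such flows comes from the theory of $E_0$-semigroups. Arveson showed that these semigroups are classified by \emph{product systems}, that is, measurable families $E=(E_t)_{t>0}$ of Hilbert spaces with $E_s\otimes E_t=E_{s+t}$ \cite{ArvI,ArvBook}. To each $E$ he attached the \emph{spectral $\C$-algebra} $\C(E)$, a continuous analogue of the Cuntz algebra $\cO_\infty$ \cite{ArvII}. The grading of $E$ gives rise to the \emph{gauge flow} $\gamma^E$ on $\C(E)$, which multiplies $E_t$ by $e^{ist}$. Product systems are extremely varied (see \cite{Lie}), and one is led to the equivariant form of Arveson's isomorphism problem: which features of $E$ does the dynamical system $(\C(E),\gamma^E)$ remember?

The earlier structure theory is mainly about the underlying algebra. Arveson proved that $\C(E)$ is nuclear. For non-trivial systems which have a \emph{unit}, meaning a non-zero multiplicative section, simplicity and pure infiniteness go back to Arveson \cite{ArvII} and Zacharias \cite{ZacPI}. The $K$-theory was shown to vanish by Hirshberg \cite{Hir04}, who extended work of Zacharias \cite{ZacMem}. None of these results compares the flows. To the best of our knowledge, it was not known whether the gauge flows of two exponential product systems of different index are even cocycle conjugate. Our first result settles the problem for all product systems.

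\begin{thmintro}[Theorem \ref{thm:gauge}]\label{A}
Let $E$ and $F$ be non-trivial product systems. Then there exists an isomorphism $\varphi\colon\C(E)\to\C(F)$ such that $\varphi\circ\gamma^E_s=\gamma^F_s\circ\varphi$ for all $s\in\R$.
\end{thmintro}

More generally, every one-parameter group $\sigma$ of automorphisms of $E$ induces a \emph{quasi-free flow} on $\C(E)$. These are the continuous counterparts of the flows on Cuntz algebras studied by Kishimoto \cite{Kis02}, Katsura \cite{Kat} and Neagu \cite{Nea}. We write $S(\sigma)$ for the spectrum of the generator of $\sigma$ on the continuous Fock space $L^2(E)$. We call $\sigma$ \emph{gapless} if there are arbitrarily short fibres containing two independent vectors of arbitrarily small energy (Definition \ref{defn:gapless}). This is automatic when $E$ has no units, that is, when $E$ is of type III.

\begin{thmintro}[Theorem \ref{thm:classif}]\label{B}
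Let $\sigma$ and $\sigma'$ be gapless one-parameter automorphism groups of product systems $E$ and $E'$. The induced flows on $\C(E)$ and $\C(E')$ are cocycle conjugate if and only if $S(\sigma)=S(\sigma')$. The values of the invariant are exactly the closed submonoids of $\R$.
\end{thmintro}

The theorem fails for flows with a gap (Remark \ref{rmk:gap}), and we do not classify those.

Our strategy is the one by which Neagu \cite{Nea} classified generic quasi-free flows on $\cO_2$. One shows that the flow is pointwise strongly approximately inner, so that its dual has the Rokhlin property by \cite{CNS}. One then classifies the dual flow using \cite{SzaFlows} and returns by Takai duality. In \cite{Nea} the crossed product is simple and the dual flow is determined by how it scales the trace. Here it will be determined by how it moves the ideals. The necessary regularity is provided by the following theorem.

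\begin{thmintro}[Theorems \ref{thm:regular} and \ref{thm:O2}]\label{C}
Every gapless quasi-free flow is equivariantly $\cO_\infty$-stable. Its crossed product is $\cO_2$-stable and its dual flow has the Rokhlin property.
\end{thmintro}

As in \cite{Nea}, the regularity comes from an equivariant embedding into the sequence algebra, and the work is done in a periodic model. Our periodic model is obtained by wrapping a fibre $E_L$ around a circle and rotating it, a device taken from Liebscher \cite{Lie}. The main new observation is that compressing by an eigenvector of the rotation is, up to a phase, a \emph{positive} operator on each shorter fibre. This lets us construct weakly null sequences which are almost invariant under small translations, without any use of units. To pass from cocycle conjugacy to the conjugacy in Theorem \ref{A}, we recover the gauge flow from its dual flow and a single ideal.

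\section{Preliminaries}

Inner products are linear in the second variable, and ideals are closed and two-sided.

\subsection{Sequence algebras}\label{sec:seq}

Let $\alpha$ be a flow on a separable $\C$-algebra $A$. We regard $A$ as a subalgebra of $A_\infty=\ell^\infty(A)/c_0(A)$ and keep the letter $\alpha$ for the induced actions on $A_\infty$ and $\cM(A)$. If $x\in A_\infty$ has a continuous orbit, then the orbits of any representing sequence $(x_n)$ are equicontinuous \cite[Theorem 2]{Bro}. Consequently
\[
\limsup_{n\to\infty}\max_{|s|\le T}\|\alpha_s(x_n)-x_n\|=\max_{|s|\le T}\|\alpha_s(x)-x\|,\qquad T>0.
\]
This is what justifies the diagonal sequence arguments below.

Suppose that there are $\alpha$-fixed elements $v_1,v_2,\ldots\in A_\infty\cap A'$ with $v_i^*v_ja=\delta_{ij}a$ for all $a\in A$. Then $\alpha$ is \emph{equivariantly $\cO_\infty$-stable}, that is, cocycle conjugate to $\alpha\otimes\id_{\cO_\infty}$ \cite[Corollary 3.8]{SzaSSA}.

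\subsection{Dual flows}

We write $\lambda_s=e^{is\Lambda}$ for the canonical unitaries in $\cM(A\rtimes_\alpha\R)$. The dual flow fixes $A$ and satisfies $\widehat\alpha_p(\lambda_s)=e^{-ips}\lambda_s$.

\begin{defn}[\cite{SzaFlows,CNS}]
A flow $\alpha$ on a separable $\C$-algebra $A$ has the \emph{Rokhlin property} if for every $p>0$ there is a unitary $u$ in $(A_\infty\cap A')/(A_\infty\cap A^\perp)$ with $\alpha_s(u)=e^{ips}u$ for all $s$. It is \emph{pointwise strongly approximately inner} if for every $t\in\R$ there are contractions $u_n\in A$ such that $u_n^*u_n\to1$ and $u_nu_n^*\to1$ strictly, $u_nau_n^*\to\alpha_t(a)$ for all $a\in A$, and $\alpha_s(u_n)-u_n\to0$ uniformly for $s$ in compact sets.
\end{defn}

We shall rely on the following four results.

\begin{theorem}\label{thm:cited}
\begin{enumerate}
\item\label{c:dual} \textup{(\cite[Corollary 3.8]{CNS})} A flow on a separable $\C$-algebra is pointwise strongly approximately inner if and only if its dual has the Rokhlin property.
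\item\label{c:O2} \textup{(\cite{GabeLift})} A separable, nuclear, $\cO_\infty$-stable $\C$-algebra is $\cO_2$-stable if all its ideals are $KK$-equivalent to zero.
\item\label{c:lattice} \textup{(Kirchberg; see \cite{GabeO2})} Every order isomorphism between the ideal lattices of two separable, nuclear, stable, $\cO_2$-stable $\C$-algebras is induced by an isomorphism.
\item\label{c:Szabo} \textup{(\cite[Theorem B]{SzaFlows})} If two Rokhlin flows on a separable, nuclear, $\cO_\infty$-stable $\C$-algebra act in the same way on its ideals, then they are cocycle conjugate via an approximately inner automorphism.
\end{enumerate}
\end{theorem}

\begin{rmk}\label{rmk:takai}
Let $\varphi\colon B\to B'$ and a cocycle $u$ form a cocycle conjugacy between two flows. Then $f\mapsto\varphi(f(\cdot))u_{(\cdot)}$ extends to an isomorphism $\widetilde\varphi\colon B\rtimes\R\to B'\rtimes\R$ which intertwines the dual flows \cite[Proposition 1.2]{Nea}. It satisfies $\widetilde\varphi(bx)=\varphi(b)\widetilde\varphi(x)$ for $b\in B$.

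By Takai duality, if $\widehat\alpha$ and $\widehat{\alpha'}$ are cocycle conjugate, then so are $\alpha\otimes\id_\cK$ and $\alpha'\otimes\id_\cK$. When $A$ is stable, $\alpha\otimes\id_\cK$ is cocycle conjugate to $\alpha$. Indeed, one takes isometries $r_n\in\cM(A)$ with $\sum r_nr_n^*=1$ strictly and uses the cocycle $\sum_nr_n\alpha_s(r_n)^*$.
\end{rmk}

\subsection{Product systems}

We refer to \cite{ArvBook} for this material. A \emph{product system} is a measurable family $E=(E_t)_{t>0}$ of non-zero separable Hilbert spaces with a measurable associative multiplication such that $x\otimes y\mapsto xy$ defines a unitary $E_s\otimes E_t\to E_{s+t}$. Either all fibres are one-dimensional, or all are infinite dimensional. In the second case $E$ is \emph{non-trivial}.

For $x\in E_s$ and $y\in E_t$ with $s<t$, we define $x^*y\in E_{t-s}$ by $\ip{z}{x^*y}=\ip{xz}{y}$. If $x_n\to0$ weakly in $E_s$, then $\|x_n^*y\|\to0$.

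A \emph{representation} of $E$ on a separable Hilbert space $\cH$ is a measurable, multiplicative, fibrewise linear map $\phi\colon E\to\mathcal B(\cH)$ with $\phi(x)^*\phi(y)=\ip xy1$ for $x,y\in E_t$. If $(e_i)$ is an orthonormal basis of $E_t$, then
\[
\theta_t(T)=\sum_i\phi(e_i)T\phi(e_i)^*
\]
defines a semigroup of endomorphisms of $\mathcal B(\cH)$. One has $\theta_t(T)\phi(x)=\phi(x)T$ for $x\in E_t$, and $\theta_t(T)\to T$ strongly as $t\to0$ \cite[Section 2]{ArvI}.

Let $L^1(E)$ and $L^2(E)$ be the spaces of integrable and square-integrable sections, and let $L^2_b(E)\subseteq L^1(E)\cap L^2(E)$ consist of the square-integrable sections with bounded support. Sections can be multiplied on either side by vectors of $E$. Left multiplication $\ell_x\xi=x\xi$ is a representation of $E$ on $L^2(E)$. For $f\in L^1(E)$, put $\ell_f=\int\ell_{f(t)}\,dt$. Then $\|\ell_f\|\le\|f\|_1$ and
\begin{equation}\label{eq:products}
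\ell_f\ell_g=\ell_{f*g},\qquad \ell_f^*\ell_g=\ell_{f^*g}+\ell_{g^*f}^{\,*},
\end{equation}
where $f*g$ is the convolution and $(f^*g)(t)=\int f(s)^*g(s+t)\,ds$. For $f,\xi\in L^2_b(E)$ we have $\ell_f\xi=f*\xi$ and $\ell_f^*\xi=f^*\xi$, and the section $f^*\xi$ is bounded by $\|f\|_2\|\xi\|_2$. By \eqref{eq:products}, every operator $Z$ on $L^2(E)$ satisfies
\begin{equation}\label{eq:Cstar}
\|\ell_fZ\|^2\le2\|Z\|\,\|Z^*\ell_{f^*f}\|.
\end{equation}

The spectral algebra $\C(E)$ is the closed linear span of the operators $\ell_f\ell_g^*$. It is a separable nuclear $\C$-algebra \cite{ArvII}, and we check in Lemma \ref{lemma:unit} that it contains every $\ell_f$. Each representation $\phi$ of $E$ integrates to a non-degenerate representation $\ell_f\mapsto\int\phi(f(t))\,dt$ of $\C(E)$. All non-degenerate representations on separable spaces arise in this way \cite{ArvII,ArvIII} (see also \cite{Hir05}).

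\subsection{Quasi-free flows}

A \emph{one-parameter automorphism group} of $E$ is a jointly measurable action $\sigma$ of $\R$ on $E$ by multiplicative maps which restrict to unitaries of each fibre. It acts strongly continuously on each $E_t$, on $L^1(E)$ and on $L^2(E)$. On the Hilbert spaces we write $\sigma_s=e^{isH}$. The \emph{quasi-free flow} induced by $\sigma$ is the restriction $\alpha$ of $\Ad\,\sigma$ to $\C(E)$, so that $\alpha_s(\ell_f)=\ell_{\sigma_sf}$.

Let $S(\sigma)$ be the spectrum of $H$ on $L^2(E)$. Let $E_t[\delta]$ be the spectral subspace of $H$ in $E_t$ for the interval $[-\delta,\delta]$. Note that $E_s[\delta]E_t[\delta']\subseteq E_{s+t}[\delta+\delta']$.

\begin{defn}\label{defn:gapless}
We say that $\sigma$, or the flow it induces, is \emph{gapless} if for every $\delta>0$ there are arbitrarily small $t>0$ with $\dim E_t[\delta]\ge2$.
\end{defn}

\begin{example}\label{ex:flows}
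\begin{enumerate}
\item The gauge flow is induced by $\sigma_s(x)=e^{ist}x$ for $x\in E_t$. Its generator on $L^2(E)$ is the operator $N$ given by $(N\xi)(t)=t\xi(t)$, so $S(\sigma)=[0,\infty)$. Since $E_t[\delta]=E_t$ for $t\le\delta$, it is gapless whenever $E$ is non-trivial.
\item\label{ex:Fock} Let $h$ be a self-adjoint operator on a separable Hilbert space $\mathfrak k\ne0$. Let $E_t$ be the symmetric Fock space over $L^2((0,t),\mathfrak k)$, and let $\sigma_s$ be the second quantisation of $e^{ish}$. Then $S(\sigma)$ is the closed submonoid generated by the spectrum of $h$. If this spectrum contains $0$, then $\sigma$ is gapless.
\end{enumerate}
\end{example}

\section{Properties of product systems}

In this section, $E$ is a product system with a one-parameter automorphism group $\sigma$. Our aim is Proposition \ref{prop:probe}.

\subsection{Asymptotic units}

Although $E$ need not have a unit, it always has a section which behaves like one near $t=0$.

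\begin{lemma}\label{lemma:unit}
There is a measurable section of unit vectors $w_t\in E_t$ with the following properties, where all limits are taken as $s,t\to0$.
\begin{enumerate}
\item\label{u:1} $w_t\xi\to\xi$ and $\xi w_t\to\xi$ for all $\xi\in L^2(E)$.
\item\label{u:2} The operators $\ell_f$ belong to $\C(E)$, the operators $\ell_x$ are multipliers of $\C(E)$, and $\ell_{w_t}\to1$ strictly.
\item\label{u:3} $\|w_sw_t-w_{s+t}\|\to0$, and $\|(\xi^*\eta)(t)-\ip\xi\eta w_t\|\to0$ for $\xi,\eta\in L^2_b(E)$.
\item\label{u:4} $\operatorname{dist}(w_t,E_t[\delta])\to0$ for every $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit vector $\xi_0\in L^2(E)$ and define $w_t$ by $\ip y{w_t}=\ip{y\xi_0}{\xi_0}$ for $y\in E_t$. With $\theta$ the semigroup associated to $\ell$, we have $w_t\xi_0=\theta_t(\pr{\xi_0})\xi_0\to\xi_0$. Hence $w_tT\xi_0=\theta_t(T)w_t\xi_0\to T\xi_0$ for every operator $T$, which says that $w_t\xi\to\xi$ for all $\xi$. As $\|w_t\|\to1$, we may normalise $w_t$ for small $t$ and extend it measurably by unit vectors. The same argument for the opposite product system gives unit vectors $w'_t$ with $\xi w'_t\to\xi$. Both convergences also hold in $L^1(E)$, since $L^2_b(E)$ is dense there.

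In particular, $\ell_{w_t}\ell_h\to\ell_h$ and $\ell_{w_t}^*\ell_h\to\ell_h$ for all $h\in L^1(E)$. By \eqref{eq:Cstar}, it follows that $\ell_f\ell_{w_t}\to\ell_f$ and $\ell_f\ell_{w_t}^*\to\ell_f$ for all $f\in L^1(E)$. Now write $w'_t=c_tw_t+y_t$ with $y_t\perp w_t$. Then $\ell_{y_t}^*\ell_h=\ell_{y_t}^*(\ell_h-\ell_{w_t}\ell_h)\to0$, so $\ell_f\ell_{y_t}\to0$ by \eqref{eq:Cstar}. Since $\ell_f\ell_{w'_t}\to\ell_f$, we get $c_t\to1$. Thus $\|w_t-w'_t\|\to0$, which proves \ref{u:1}.

Averaging $\ell_f\ell_{w_t}^*$ over small $t$ shows that $\ell_f\in\C(E)$. We have $\ell_x\ell_f=\ell_{xf}$, and $\ell_x^*\ell_f$ has the form $\ell_g+\ell_h^*$. This gives \ref{u:2}.

The first part of \ref{u:3} follows by applying $w_sw_t-w_{s+t}$ to $\xi_0$. For the second part, note that $\ip y{(\xi^*\eta)(t)}=\ip{\xi y}\eta$ and $\ip{\xi y}{\eta w_t}=\ip\xi\eta\ip y{w_t}$ for $y\in E_t$.

Finally, for fixed $q\in\R$,
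\[
\|\sigma_qw_t-w_t\|=\|\sigma_q(w_t\xi_0)-w_t\sigma_q\xi_0\|\to0.
\]
By L\'evy's continuity theorem, the spectral measure of $H$ at $w_t$ converges to the point mass at $0$. This is \ref{u:4}.
\end{proof}

\begin{lemma}
If $E$ has no units, then $\sigma$ is gapless.
\end{lemma}

\begin{proof}
Suppose that $\dim E_t[\delta]\le1$ for all small $t$. By Lemma \ref{lemma:unit}\ref{u:4}, there is $t_0>0$ such that $F_t=E_t[\delta/2]=E_t[\delta]$ is a line for $t\le t_0$. Then $F_sF_t=F_{s+t}$ for $s+t\le t_0$, so these lines generate a product subsystem with one-dimensional fibres. Such a system has a unit \cite[Chapter 3]{ArvBook}.
\end{proof}

\subsection{Rotations}

For a unit vector $z\in E_L$ and $t>0$, define a contraction $\Phi_z(t)$ on $E_t$ by $\Phi_z(t)h=z^*(hz)$. Then
\begin{equation}\label{eq:Phi}
\ell_z^*\ell_h\ell_z=\ell_{\Phi_z(t)h}\quad(h\in E_t),\qquad\Phi_{zz'}(t)=\Phi_{z'}(t)\Phi_z(t).
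\end{equation}
For $t>L$ we have $\|\Phi_z(t)h\|=\|z^*h\|$. For $t<L$, write $z=\sum_ix_iy_i$ with $x_i\in E_t$ and $(y_i)$ orthonormal in $E_{L-t}$. We let $\rho^z_t=\sum_i\pr{x_i}$ be the reduced density matrix of $z$ on $E_t$.

Following \cite{Lie}, define unitaries $R_t$ on $E_L$ by
\[
R_t(xy)=yx,\qquad x\in E_t,\ y\in E_{L-t},\ 0<t<L.
\]
Put $R_0=1$ and extend $R$ with period $L$. By associativity, $R$ is a unitary group. It is weakly measurable, hence strongly continuous, and it commutes with $\sigma$. We say that $v\in E_L$ has \emph{momentum} $p$ if it is a unit vector with $R_tv=e^{ipt}v$ for all $t$. The \emph{momentum distribution} of a unit vector $y\in E_L$ is the probability measure $\mu$ on $\frac{2\pi}L\mathbb Z$ with $\ip y{R_ty}=\sum_p\mu(p)e^{ipt}$.

By Lemma \ref{lemma:unit}\ref{u:3}, $\sup_t\|R_tw_L-w_L\|\to0$ as $L\to0$. Fix $\delta>0$. Projecting $w_L$ onto the $R$-invariant vectors in $E_L[\delta]$ and normalising, we obtain for all small $L$ a vector
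\begin{equation}\label{eq:uL}
u_L\in E_L[\delta]\ \text{ of momentum }0,\qquad\text{with }\lim_{L\to0}\|u_L-w_L\|=0.
\end{equation}

\begin{lemma}\label{lemma:positive}
Let $v,v'\in E_L$ have momenta $p,p'$. For $0<t<L$,
\[
\Phi_v(t)=e^{-ipt}\rho^v_t\qquad\text{and}\qquad\ip{vv'}{R_t(vv')}=e^{i(p+p')t}\,\Tr(\rho^v_t\rho^{v'}_t).
\]
In particular, the momentum distribution of $vv'\in E_{2L}$ is symmetric about $p+p'$.
\end{lemma}

\begin{proof}
Write $v=\sum x_iy_i$ and $v'=\sum x'_jy'_j$ as above. Then also $v=e^{-ipt}\sum y_ix_i$ and $v'=e^{-ip't}\sum y'_jx'_j$. For $h,k\in E_t$,
\[
\ip k{\Phi_v(t)h}=\ip{vk}{hv}=e^{-ipt}\sum_{i,j}\ip{x_iy_ik}{hy_jx_j}=e^{-ipt}\sum_i\ip k{x_i}\ip{x_i}h .
\]
Similarly,
\[
\ip{vv'}{R_t(vv')}=e^{i(p+p')t}\sum_{i,j,k,l}\ip{y_kx_ky'_lx'_l}{y_ix'_jy'_jx_i}=e^{i(p+p')t}\sum_{i,j}|\ip{x_i}{x'_j}|^2.
\]
Hence the $2L$-periodic function $e^{-i(p+p')t}\ip{vv'}{R_t(vv')}$ is real on $[0,L]$. By taking adjoints it is real on $[-L,0]$ too, and the symmetry follows.
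\end{proof}

The phases in Lemma \ref{lemma:positive} cancel in a product of vectors whose momenta add up to zero. We therefore look for large momenta which occur with both signs.

\begin{lemma}\label{lemma:pairs}
Let $\sigma$ be gapless and $\delta>0$. There are arbitrarily small $r>0$ such that, for infinitely many $p>0$, the space $E_r[3\delta]$ contains vectors of both momenta $p$ and $-p$.
\end{lemma}

\begin{proof}
Choose a small $s$ with $\dim E_s[\delta]\ge2$, and put $r=8s$, $u=u_{4s}$ and $\rho_t=\rho_t^u$. The momentum distribution of $uu\in E_r[2\delta]$ is symmetric about $0$. If its support is infinite, we are done, since $R$ preserves $E_r[2\delta]$.

Otherwise, $\Tr(\rho_t^2)$ agrees on $(0,4s)$ with an even trigonometric polynomial taking the value $1$ at $0$. Hence
\[
1-\|\rho_t\|\le1-\Tr(\rho_t^2)=O(t^2).
\]
Fix $t<4s$ and $n\in\mathbb N$, and let $f\in E_{t/n}$ be a unit eigenvector of $\rho_{t/n}$ for its largest eigenvalue. Consider the $n$ commuting projections onto $f$ in the first $n$ consecutive tensor factors $E_{t/n}$ of $E_{4s}$. Since $u$ is $R$-invariant, each has expectation $\|\rho_{t/n}\|$ at $u$. Their product is $\pr{f^n}\otimes1$, so
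\[
\|\rho_t\|\ge1-n(1-\|\rho_{t/n}\|)=1-O(1/n).
\]
Thus every $\rho_t$ has rank one. By Lemma \ref{lemma:positive}, $uu$ is $R$-invariant. Moreover, $u=e^4$ for a unit vector $e\in E_s$. The spectral measure of $H$ at $u$ is the fourth convolution power of the one at $e$, so $e\in E_s[\delta/4]$.

Choose a unit vector $x\in E_s[\delta]$ orthogonal to $e$, and let $y=xe^7\in E_r[3\delta]$. For $s\le t\le7s$, the projection $R_t^*(\pr e\otimes1)R_t$ fixes $e^8$ and acts trivially on the first factor $E_s$. It therefore fixes $y$. So $R_ty\in eE_{7s}$, and $R_ty$ is orthogonal to $y$.

It follows that $\ip y{R_ty}$ is the $r$-periodisation of a non-zero continuous function $k$ supported in $[-s,s]$. Let $\mu$ be the momentum distribution of $y$. Up to a constant, the numbers $\mu(p)\mu(-p)$ are the Fourier coefficients of the periodisation of $k*k(-\,\cdot)$. This convolution is non-zero and supported in $[-2s,2s]$, so its periodisation is not a trigonometric polynomial. Hence $\mu(p)\mu(-p)\ne0$ for infinitely many $p$.
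\end{proof}

Next, we replace a vector of given momentum by two vectors which overlap with the asymptotic unit by a definite amount.

\begin{lemma}\label{lemma:padding}
Let $\delta>0$. The following holds for all sufficiently small $r$. If $v\in E_r[3\delta]$ has momentum $p$, then there are $q\ge0$ and vectors $y_\pm\in E_{2r}[4\delta]$ of momenta $p\pm q$ such that
\[
\ip{w_t}{\rho_t^{y_\pm}w_t}\ge\tfrac1{20},\qquad0<t\le r/2.
\]
\end{lemma}

\begin{proof}
All terms $o(1)$ below tend to zero with $r$, uniformly in the other variables. Let $y=u_rv\in E_{2r}[4\delta]$. Its momentum distribution $\mu$ is symmetric about $p$. Write $y=\sum_j\mu(j)^{1/2}y_j$, where $j$ runs over the support of $\mu$ and $y_j\in E_{2r}[4\delta]$ has momentum $j$. On $E_{2r}$, consider
\[
Q=\pr{w_{r/2}}\otimes1\qquad\text{and}\qquad T=\frac1{2r}\int_0^{2r}R_s^*QR_s\,ds.
\]
For $0<s<r/2$ we have $y=w_sw_{r/2}w_{r/2-s}v+o(1)$, and so $\|QR_sy-R_sy\|=o(1)$. This gives $R_s^*QR_s\ge\pr y-o(1)$ for such $s$. Hence $T\ge\frac14\pr y-o(1)$.

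Call $j$ \emph{bad} if $\ip{y_j}{Qy_j}<\frac1{10}$. Let $\psi=\sum_{j\text{ bad}}\mu(j)^{1/2}y_j$ and $b=\|\psi\|^2=\ip y\psi$. Since $T$ commutes with $R$ and $\ip{y_j}{Ty_j}=\ip{y_j}{Qy_j}$, we get
\[
\tfrac14b^2-o(1)\,b\le\ip\psi{T\psi}\le\tfrac1{10}b.
\]
So the bad momenta have total mass $b<\frac12$ when $r$ is small. By symmetry, there is $q\geq0$ such that $p+q$ and $p-q$ lie in the support of $\mu$ and are not bad. Put $y_\pm=y_{p\pm q}$. For $t<r/2$, Lemma \ref{lemma:unit}\ref{u:3} gives $\pr{w_t}\otimes1\ge Q-o(1)$, which yields the estimate.
\end{proof}

\begin{prop}\label{prop:probe}
Let $\sigma$ be gapless and $\delta>0$. There exist $r\in(0,\delta)$, unit vectors $z_n\in E_{18r}[21\delta]$, and measurable functions $\kappa_n\colon(0,2r)\to[0,1]$ with $\kappa_n\ge20^{-4}$ on $(0,r/2)$, such that
\begin{enumerate}
\item\label{p:1} $z_n\to0$ weakly,
\item\label{p:2} $\Phi_{z_n}(t)\to0$ strongly for every $t>2r$, and
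\item\label{p:3} $\|\Phi_{z_n}(t)-\kappa_n(t)\pr{w_t}\|\le\delta$ for all $n$ and all $0<t<2r$.
\end{enumerate}
In particular, $E_{18r}[21\delta]$ is infinite dimensional.
\end{prop}

\begin{proof}
Take a small $r$ as in Lemma \ref{lemma:pairs}, together with vectors of momenta $\pm p_n$, where $p_n\to\infty$. Lemma \ref{lemma:padding} produces $y_{n,1},\ldots,y_{n,4}\in E_{2r}[4\delta]$ of momenta $p_n+q_n$, $p_n-q_n$, $-p_n+q'_n$ and $-p_n-q'_n$, where $q_n,q_n'\ge0$. With $u=u_{2r}$, set
\[
z_n=u\,y_{n,1}\,u\,y_{n,2}\,u\,y_{n,3}\,u\,y_{n,4}\,u,\qquad\kappa_n(t)=\prod_{i=1}^4\ip{w_t}{\rho_t^{y_{n,i}}w_t}.
\]
The momentum of $y_{n,1}$ tends to infinity, so $y_{n,1}\to0$ weakly. This gives \ref{p:1}. It also gives \ref{p:2}, because $\|\Phi_{z_n}(t)h\|\le\|y_{n,1}^*(\Phi_u(t)h)\|$ for $t>2r$.

For $t<2r$, the vector $u$ is within $o(1)$ of both $w_tw_{2r-t}$ and $w_{2r-t}w_t$. Since $\ip k{\Phi_u(t)h}=\ip{uk}{hu}$, we get $\Phi_u(t)=\pr{w_t}+o(1)$ as $r\to0$, uniformly in $t$. The four momenta add up to zero. So \ref{p:3} follows from \eqref{eq:Phi} and Lemma \ref{lemma:positive}, provided $r$ was chosen small enough.
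\end{proof}

\section{Classification}

From now on, $\sigma$ is gapless, $\alpha$ is the induced flow on $A=\C(E)$, and $B=A\rtimes_\alpha\R$. Consider the Hilbert $A$-module
\[
X=L^2(E)\otimes A,\qquad\ip{\xi\otimes a}{\eta\otimes b}=\ip\xi\eta a^*b .
\]
We let $A$ act on the left through the first tensor factor, and we equip $X$ with the action $\beta_s=\sigma_s\otimes\alpha_s$.

\subsection{Regularity of quasi-free flows}

The next proposition plays the role that the equivariant embedding of $\cO_2$ plays in \cite{Nea}. Bimodule embeddings of this kind also underlie \cite{GS}.

\begin{prop}\label{prop:embedding}
There is a linear map $J\colon X\to A_\infty$ such that
\[
J(\zeta)^*J(\eta)=\ip\zeta\eta,\qquad J(a\zeta b)=aJ(\zeta)b,\qquad\alpha_s(J(\zeta))=J(\beta_s\zeta)
\]
for all $\zeta,\eta\in X$, $a,b\in A$ and $s\in\R$.
\end{prop}

\begin{proof}
Take a countable subset of $L^2_b(E)$ which is dense in both $L^1(E)$ and $L^2(E)$. Let $\cD\subseteq L^2_b(E)$ be the smallest subspace containing it which is closed under all $\sigma_s$ and under the operations $\xi*\eta$ and $\xi^*\eta$. These operations are jointly continuous in $L^1(E)$. Hence $\cD$ is the union of an increasing sequence of $L^1$-compact sets $\cD_k$.

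Apply Proposition \ref{prop:probe} with $\delta=1/k$, obtaining $r=r_k$. The seminorms
\[
h\mapsto\int_{2r}^\infty\|\Phi_{z_n}(t)h(t)\|\,dt+\int_{18r}^\infty\|z_n^*h(t)\|\,dt
\]
are bounded by $2\|h\|_1$ and tend to zero pointwise as $n\to\infty$. So we can fix $n$ such that this seminorm is at most $r^2$ on $\cD_k$. Write $z=z_n$ and $\kappa=\kappa_n$, suppressing the dependence on $k$. Put
\[
c=2\int_0^{2r}\kappa(t)\,dt\ \ge\ 20^{-4}r,\qquad m_k=\frac2c\int_0^{2r}\kappa(t)\ell_{w_t}\,dt,\qquad x_k(\xi)=c^{-1/2}\ell_\xi\ell_z
\]
for $\xi\in\cD$. By Lemma \ref{lemma:unit}\ref{u:2}, $x_k(\xi)\in A$ and the contractions $m_k$ converge strictly to $1$.

Fix $\xi,\eta\in\cD$ and let $k\to\infty$. We use \eqref{eq:Phi} and split the integral at $2r$. Lemma \ref{lemma:unit}\ref{u:3} and Proposition \ref{prop:probe}\ref{p:3} then give
\[
\ell_z^*\ell_{\xi^*\eta}\ell_z=\ip\xi\eta\int_0^{2r}\kappa(t)\ell_{w_t}\,dt+o(r).
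\]
By \eqref{eq:products}, it follows that
\begin{equation}\label{eq:isometry}
x_k(\xi)^*x_k(\eta)=\ip\xi\eta\,\frac{m_k+m_k^*}2+o(1).
\end{equation}
Hence $\xi\otimes a\mapsto(x_k(\xi)a)_k$ extends to a right $A$-linear map $J\colon X\to A_\infty$ which preserves inner products.

For a bounded section $h\in\cD$ and large $k$, we have
\begin{equation}\label{eq:small}
\|\ell_z^*\ell_h\|\le18r\|h\|_\infty+r^2=O(r).
\end{equation}
Let $f\in\cD$. Then $\ell_fx_k(\xi)=x_k(\ell_f\xi)$, while \eqref{eq:products} and \eqref{eq:small} give
\[
\ell_f^*x_k(\xi)-x_k(\ell_f^*\xi)=c^{-1/2}\ell_{\xi^*f}^{\,*}\ell_z=O(r^{1/2}).
\]
The operators $\ell_f$ generate $A$, so $J$ is left $A$-linear.

Finally, fix $s\in\R$ and let $z'=\sigma_sz-z$, so that $\|z'\|\le21|s|/k$. Since $\|\ell_{\sigma_sz}^*\ell_h\|=\|\ell_z^*\ell_{\sigma_{-s}h}\|$, the estimate \eqref{eq:small} yields $\|\ell_{z'}^*\ell_h\|=O(r)$ for bounded $h\in\cD$. By \eqref{eq:Cstar},
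\[
\|\alpha_s(x_k(\xi))-x_k(\sigma_s\xi)\|^2=c^{-1}\|\ell_{\sigma_s\xi}\ell_{z'}\|^2=O(1/k).
\]
Thus $J$ is equivariant.
\end{proof}

\begin{lemma}\label{lemma:stable}
The $\C$-algebras $A$ and $B$ are stable.
\end{lemma}

\begin{proof}
Let $a,b\in A$ be positive with $a\ne0$, and choose $\xi\in L^2(E)$ with $\ip\xi{a\xi}=1$. Then $J(\xi\otimes b^{1/2})^*aJ(\xi\otimes b^{1/2})=b$. So $A$ is simple and purely infinite. It is not unital, because the proper isometries $\ell_{w_t}$ converge strictly to $1$. By Zhang's dichotomy \cite[Proposition 4.1.3]{Ror}, $A$ is stable. Since $A$ sits non-degenerately in $\cM(B)$, so is $B$.
\end{proof}

We now look for almost central, almost invariant vectors in $X$. The operator $W$ in the next proof is a continuous version of Popescu's Poisson kernel \cite{Pop}. It is closely related to Arveson's analysis of singular states \cite{ArvIII}.

\begin{lemma}\label{lemma:Poisson}
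There are $\zeta_k\in X$ with $\|\zeta_k\|\le1$ such that $\|\beta_s\zeta_k-\zeta_k\|\le|s|/k$ for all $s\in\R$, and
\[
\ip{\zeta_k}{a\zeta_k}\to a,\qquad a\zeta_k-\zeta_ka\to0,\qquad\ip{\zeta_k}{\zeta_k}a\to a
\]
for all $a\in A$.
\end{lemma}

\begin{proof}
The second limit follows from the first by expanding $\ip{a\zeta_k-\zeta_ka}{a\zeta_k-\zeta_ka}$ and using $\|\zeta_k\|\le1$. The third follows from the first two.

Call $\zeta\in X$ \emph{smooth} if $s\mapsto\beta_s\zeta$ has a derivative $\zeta'$ at $0$. In that case $\|\beta_s\zeta-\zeta\|\le|s|\|\zeta'\|$. Fix $a_1,\ldots,a_m\in A$. Let $\mathcal C\subseteq A^{m+2}$ be the convex set of all tuples
\[
\Big(\Big(\sum_j\ip{\eta_j}{a_i\eta_j}-a_i\Big)_{i\le m},\ \ \sum_j\ip{\eta'_j}{\eta'_j},\ \ \sum_j\ip{\eta_j}{\eta_j}-b\Big),
\]
where $(\eta_j)$ is a finite family of smooth vectors and $b\in A$ is a contraction.

It suffices to show that $0$ lies in the norm closure of $\mathcal C$. Indeed, given $(\eta_j)$ and $\delta>0$, Proposition \ref{prop:probe} provides orthonormal vectors $y_j$ in some $E_t[\delta]$. The smooth vector $\zeta=\sum_j(1\otimes\ell_{y_j})\eta_j$ satisfies $\ip\zeta{a\zeta}=\sum_j\ip{\eta_j}{a\eta_j}$ for $a\in A\cup\{1\}$, and
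\[
\|\zeta'\|\le\Big\|\sum_j\ip{\eta'_j}{\eta'_j}\Big\|^{1/2}+\delta\|\zeta\|.
\]
Rescaling such vectors slightly gives the required sequence.

By the Hahn--Banach theorem, it is enough to show that $0$ lies in the weak operator closure of $\phi(\mathcal C)$ for every non-degenerate representation $\phi$ of $A$ on a separable space $\cH$. Let $\theta$ be the semigroup of the corresponding representation of $E$, and put $P_t=\theta_t(1)$. For $\varepsilon>0$, let $D=1-e^{-2\varepsilon^2}P_\varepsilon$ and define $W\colon\cH\to L^2(E)\otimes\cH$ by
\[
(W\psi)(t)=\varepsilon^{-1/2}e^{-\varepsilon t}\sum_ie_i\otimes D^{1/2}\phi(e_i)^*\psi,
\]
where $(e_i)$ is an orthonormal basis of $E_t$. Then
\[
W^*W=\frac1\varepsilon\int_0^\infty e^{-2\varepsilon t}\big(P_t-e^{-2\varepsilon^2}P_{t+\varepsilon}\big)\,dt=\frac1\varepsilon\int_0^\varepsilon e^{-2\varepsilon t}P_t\,dt.
\]
So $W$ is a contraction, and $W^*W\to1$ strongly as $\varepsilon\to0$. Write $f_\varepsilon=e^{-\varepsilon N}f$. For $\xi\in L^2_b(E)$ we have
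\begin{equation}\label{eq:W}
W^*(\xi\otimes\psi)=\varepsilon^{-1/2}\phi(\ell_{\xi_\varepsilon})D^{1/2}\psi.
\end{equation}
Hence $W^*(\ell_f\otimes1)=\phi(\ell_{f_\varepsilon})W^*$, and so $W^*(\ell_f\ell_g^*\otimes1)W=\phi(\ell_{f_\varepsilon})W^*W\phi(\ell_{g_\varepsilon})^*$. It follows that
\begin{equation}\label{eq:Wlimit}
W^*(a\otimes1)W\to\phi(a)\ \text{ weakly as }\varepsilon\to0,\qquad a\in A\cup\{1\}.
\end{equation}

It remains to approximate $W$ by elements of $X$. There are finite rank projections $p_l\to1$ on $L^2(E)$, with ranges inside $L^2_b(E)$ and the domain of $H$, such that $\|[H,p_l]\|\to0$. To see this, take a dense sequence $(f_i)$ in $L^2_b(E)$ and project onto the span of the vectors $1_I(H)f_i$. Here $i\le l$, and $I$ runs over a partition of $[-l,l)$ into intervals of length $1/l$. In the same way, choose finite rank projections $q_n\to1$ on $E_\varepsilon$ with $\|[H,q_n]\|\to0$.

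Let $Q_n\in\cM(A)$ be the image of $q_n$ under $|x\rangle\langle y|\mapsto\ell_x\ell_y^*$, and let $D_n=1-e^{-2\varepsilon^2}Q_n$. Then $D_n^{1/2}$ is a fixed linear combination of $1$ and $Q_n$. So $\phi(D_n^{1/2})\to D^{1/2}$ strongly, and the derivative of $s\mapsto\alpha_s(D_n^{1/2})$ tends to $0$ in norm. For an orthonormal basis $(\xi_i)$ of the range of $p_l$, consider the smooth vector
\[
\eta=\varepsilon^{-1/2}\sum_i\xi_i\otimes D_n^{1/2}\ell_{(\xi_i)_\varepsilon}^{\,*}\in X.
\]
We regard $\xi\otimes a\in X$ as the operator $\psi\mapsto\xi\otimes\phi(a)\psi$ on $\cH$. As $n\to\infty$, \eqref{eq:W} shows that $\eta\to(p_l\otimes1)W$ and $\eta'\to(i[H,p_l]\otimes1)W$ strongly. Now let $l\to\infty$, then $\varepsilon\to0$, and finally let $b$ run through an approximate unit. By \eqref{eq:Wlimit}, the weak operator closure of $\phi(\mathcal C)$ contains $0$.
\end{proof}

The last step in the following proof adapts a homotopy argument familiar from the classification of Kirchberg algebras (cf.\ \cite{LP}).

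\begin{theorem}\label{thm:regular}
The flow $\alpha$ is equivariantly $\cO_\infty$-stable and pointwise strongly approximately inner. In particular, $B$ is $\cO_\infty$-stable and $\widehat\alpha$ has the Rokhlin property.
\end{theorem}

\begin{proof}
Fix $t\in\R$. For each $k$, use Proposition \ref{prop:probe} to choose an orthonormal sequence $(y_{k,j})_j$ in $E_{L}[1/k]$ for some $L=L(k)$. Let $\zeta_{k,j}=(\sigma_t\otimes\ell_{y_{k,j}})\zeta_k$, with $\zeta_k$ as in Lemma \ref{lemma:Poisson}. Then $\|\beta_s\zeta_{k,j}-\zeta_{k,j}\|\le2|s|/k$. Moreover, for $a\in A$ and $k\to\infty$,
\[
\alpha_t(a)\zeta_{k,j}-\zeta_{k,j}a\to0,\qquad\ip{\zeta_{k,i}}{\zeta_{k,j}}a\to\delta_{ij}a.
\]
A diagonal argument applied to the elements $J(\zeta_{k,j})$ gives $\alpha$-fixed contractions $v_j\in A_\infty$ with
\begin{equation}\label{eq:isometries}
v_ja=\alpha_t(a)v_j,\qquad v_i^*v_ja=\delta_{ij}a,\qquad a\in A.
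\end{equation}
For $t=0$, this is the criterion for equivariant $\cO_\infty$-stability from Section \ref{sec:seq}.

Let $D=\overline{AA_\infty A}$. Let $\cN\subseteq\cM(D)$ be the image of the $\C$-algebra of $\alpha$-fixed elements $v\in A_\infty$ with $vD+Dv\subseteq D$. Put
\[
\cN_t=\{v\in\cN: va=\alpha_t(a)v\text{ for all }a\in A\}.
\]
Then $\cN_s\cN_t\subseteq\cN_{s+t}$ and $\cN_t^*=\cN_{-t}$. By \eqref{eq:isometries}, each $\cN_t$ contains an isometry, and $\cN_0$ contains a unital copy of $\cO_\infty$.

Fix $t\in\R$ and $m\in\mathbb N$, and set $t_j=jt/m$ for $0\le j\le m$. Consider the unital $\C$-algebra
\[
\mathcal L=\{(v_{ij})\in M_{m+1}(\cN):v_{ij}\in\cN_{t_i-t_j}\}.
\]
Its diagonal matrix units $e_{ii}$ are properly infinite. They are also full, as each is subequivalent to every other.

Suppose that $f_0,\ldots,f_m\in\cO_\infty$ are non-zero projections with sum $1$, and that $[f_j]=0$ in $K_0(\cO_\infty)$ for all $j$ other than one index $i$. Then $\operatorname{diag}(f_0,\ldots,f_m)$ is a properly infinite, full projection in $\mathcal L$ with the same $K_0$-class as $e_{ii}$. By a theorem of Cuntz \cite[Proposition 4.1.4]{Ror}, the two projections are equivalent. So there are $x_j\in\cN_{t_j-t_i}$ with $\sum_jx_j^*x_j=1$ and $x_jx_l^*=\delta_{jl}f_j$. Their sum $x$ is a unitary in $\cN$ with
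\[
x\alpha_{t_i}(a)x^*=\sum_j\alpha_{t_j}(a)f_j,\qquad a\in A.
\]

Now choose non-zero projections $q_0,\ldots,q_m,q'_1,\ldots,q'_m\in\cO_\infty$ with sum $1$ such that $[q_j]=[1]$ and $[q'_j]=-[1]$. Put $q'_0=q'_{m+1}=0$. The choice $f_j=q_j+q'_j$ with $i=0$ gives a unitary $x$, and the choice $f_j=q_j+q'_{j+1}$ with $i=m$ gives a unitary $y$. Since the projections $q_j'$ commute with $A$,
\[
\|xax^*-y\alpha_t(a)y^*\|=\Big\|\sum_{j=1}^m\big(\alpha_{t_j}(a)-\alpha_{t_{j-1}}(a)\big)q'_j\Big\|\le\|\alpha_{t/m}(a)-a\|.
\]
Lift $y^*x$ to an $\alpha$-fixed contraction $u\in A_\infty$. Then $u^*ua=uu^*a=a$ and $\|uau^*-\alpha_t(a)\|\le\|\alpha_{t/m}(a)-a\|$ for all $a\in A$. Letting $m\to\infty$ and passing to a diagonal sequence shows that $\alpha$ is pointwise strongly approximately inner. The Rokhlin property of $\widehat\alpha$ follows from Theorem \ref{thm:cited}\ref{c:dual}.
\end{proof}

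\subsection{The crossed product}

For $p\in\R$, let $\pi_p$ be the representation of $B$ on $L^2(E)$ which is the identity on $A$ and sends $\lambda_s$ to $e^{ips}\sigma_s$. Write $S=S(\sigma)$. By Lemma \ref{lemma:unit}\ref{u:4}, $0\in S$. For a closed set $Z\subseteq\R$, put
\[
I_Z=\bigcap_{p\in Z}\ker\pi_p.
\]
The following description of the ideals parallels Katsura's for quasi-free actions on $\cO_\infty$ \cite{Kat}.

\begin{prop}\label{prop:ideals}
The map $Z\mapsto I_Z$ is an order reversing bijection from the closed sets $Z\subseteq\R$ with $Z+S\subseteq Z$ onto the ideals of $B$. For such $Z$, the following hold.
\begin{enumerate}
\item\label{i:1} $I_Z$ is generated by the elements $ag(\Lambda)$, where $a\in A$ and $g\in C_0(\R\setminus Z)$.
\item\label{i:2} $\widehat\alpha_p(I_Z)=I_{Z+p}$ for all $p\in\R$.
\end{enumerate}
Moreover, $S$ is a closed submonoid of $\R$, and
\begin{equation}\label{eq:invariant}
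S=\{p\in\R:I\subseteq\widehat\alpha_p(I)\text{ for every ideal }I\text{ of }B\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta,\eta\in X$, and let $(x_n)$ and $(y_n)$ represent $J(\zeta)$ and $J(\eta)$. For $b\in C_c(\R,A)$, dominated convergence shows that $x_n^*by_n$ converges in $B$ to the function $s\mapsto\ip\zeta{b(s)\beta_s\eta}$. Hence $\Psi_{\zeta,\eta}(b)=\lim_nx_n^*by_n$ exists for all $b\in B$. The map $\Psi_{\zeta,\eta}$ has norm at most $\|\zeta\|\|\eta\|$ and preserves every ideal. Checking on $C_c(\R,A)$, we find that
\begin{equation}\label{eq:Psi}
\Psi_{\xi\otimes a,\xi'\otimes a'}(b)=a^*g(\Lambda)a',\qquad\text{where }g(p)=\ip\xi{\pi_p(b)\xi'}.
\end{equation}
In the same way, the vectors from Lemma \ref{lemma:Poisson} satisfy $\Psi_{\zeta_k,\zeta_k}(b)\to b$ for all $b\in B$.

Let $I$ be an ideal of $B$. Let $Z(I)$ be the closed set such that, for $g\in C_0(\R)$, we have $g(\Lambda)B\subseteq I$ precisely when $g$ vanishes on $Z(I)$. Let $I'\subseteq I$ be the ideal generated by the elements $ag(\Lambda)$ with $g\in C_0(\R\setminus Z(I))$.

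If $b\in I$, then every function $g$ in \eqref{eq:Psi} vanishes on $Z(I)$. So $I\subseteq I_{Z(I)}$. If $b\in I_{Z(I)}$, then \eqref{eq:Psi} shows that $\Psi_{\zeta,\zeta}(b)\in I'$ for all $\zeta\in X$, and so $b\in I'$. Therefore
\[
I'=I=I_{Z(I)}.
\]
Since $\pi_p(g(\Lambda))=g(H+p)$, we have $Z(I_Z)=\overline{Z+S}$ for every closed set $Z$. Thus $Z(I)+S\subseteq Z(I)$ for every ideal $I$, and $Z(I_Z)=Z$ whenever $Z+S\subseteq Z$. This proves the bijection and \ref{i:1}. Part \ref{i:2} follows from $\pi_{q+p}\circ\widehat\alpha_p=\pi_q$.

Finally, $S=Z(\ker\pi_0)$, so $S+S\subseteq S$. By \ref{i:2}, the right-hand side of \eqref{eq:invariant} consists of those $p$ with $Z+p\subseteq Z$ for all admissible $Z$. It contains $S$, and taking $Z=S$ shows that it equals $S$.
\end{proof}

Hirshberg \cite{Hir04} computed the $K$-theory of $A$ by means of a homotopy of quasihomomorphisms. We use the same idea, with a homotopy which is equivariant and respects the ideals of $B$.

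\begin{theorem}\label{thm:O2}
Every ideal of $B$ is $KK$-equivalent to zero, and $B$ is $\cO_2$-stable.
\end{theorem}

\begin{proof}
Let $\cK$ be the compact operators on $\mathbb C\Omega\oplus L^2(0,\infty)$, where $\Omega$ is a unit vector. For $c\in[0,\infty]$ and $t>0$, let $V^c_t$ act on $L^2(0,\infty)$ as the right shift by $t$. Put $V_t^\infty\Omega=0$, and for finite $c$ put
\[
V^c_t\Omega=e^{-ct}\Omega\ \oplus\ \sqrt{2c}\,e^{-c(t-\,\cdot\,)}1_{(0,t)}.
\]
For finite $c$, the family $V^c$ is a strongly continuous semigroup of isometries. Hence $x\mapsto V_t^c\otimes\ell_x$, for $x\in E_t$, is a representation of $E$. For $c=\infty$, the same holds after restricting to $L^2(0,\infty)$. We obtain $*$-homomorphisms
\[
\phi_c\colon A\to\cM(\cK\otimes A),\qquad\phi_c(\ell_f)=\int V^c_t\otimes\ell_{f(t)}\,dt,
\]
which intertwine $\alpha$ and $\id\otimes\alpha$. The difference
\[
\phi_c(\ell_f)-\phi_\infty(\ell_f)=\int|V_t^c\Omega\rangle\langle\Omega|\otimes\ell_{f(t)}\,dt
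\]
lies in $\cK\otimes A$ and is norm-continuous in $c\in[0,\infty)$. Since $\ip{V^c_s\Omega}{V^c_t\Omega}=e^{-c|s-t|}$, the square of its norm is at most
\[
\iint e^{-c|s-t|}\|f(s)\|\|f(t)\|\,ds\,dt,
\]
which tends to $0$ as $c\to\infty$. Thus $c\mapsto\phi_c(a)-\phi_\infty(a)$ belongs to $C([0,\infty],\cK\otimes A)$ for every $a\in A$.

Let $\psi_c\colon B\to\cM(\cK\otimes B)$ be the integrated form of $(\phi_c,1\otimes\lambda)$, so that $\psi_c(ag(\Lambda))=\phi_c(a)(1\otimes g(\Lambda))$. Then $c\mapsto\psi_c(b)-\psi_\infty(b)$ belongs to $C([0,\infty],\cK\otimes B)$ for every $b\in B$.

Let $I$ be an ideal of $B$. By Proposition \ref{prop:ideals}\ref{i:1}, we have $\psi_c(I)(\cK\otimes B)\subseteq\cK\otimes I$. So $(\psi_c,\psi_\infty)$ restricts to a homotopy of quasihomomorphisms from $I$ to $\cK\otimes I$. At $c=\infty$ it represents $0\in KK(I,I)$. At $c=0$ it represents $[\id_I]$, because $\psi_0(b)=\pr\Omega\otimes b+\psi_\infty(b)$. Hence $I$ is $KK$-equivalent to zero. Theorem \ref{thm:regular} and Theorem \ref{thm:cited}\ref{c:O2} now show that $B$ is $\cO_2$-stable.
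\end{proof}

\subsection{Cocycle conjugacy}

We can now classify the dual flows. Primes refer to a second gapless group $\sigma'$ on a product system $E'$.

\begin{prop}\label{prop:duals}
Suppose that $S(\sigma)=S(\sigma')$, and let $d\in\R$. Then $\widehat\alpha$ and $\widehat{\alpha'}$ are cocycle conjugate via an isomorphism $B\to B'$ which maps $I_Z$ onto $I'_{Z+d}$ for all $Z$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:ideals}, $I_Z\mapsto I'_{Z+d}$ is an isomorphism of ideal lattices which intertwines the dual flows. Both $B$ and $B'$ are separable and nuclear. They are stable by Lemma \ref{lemma:stable} and $\cO_2$-stable by Theorem \ref{thm:O2}. By Theorem \ref{thm:cited}\ref{c:lattice}, the lattice isomorphism is induced by an isomorphism $B\to B'$. Under this identification the two dual flows act in the same way on ideals, and both have the Rokhlin property by Theorem \ref{thm:regular}. Since approximately inner automorphisms fix all ideals, Theorem \ref{thm:cited}\ref{c:Szabo} finishes the proof.
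\end{proof}

\begin{theorem}\label{thm:classif}
Two gapless quasi-free flows $\alpha$ and $\alpha'$ are cocycle conjugate if and only if $S(\sigma)=S(\sigma')$. The sets which occur are exactly the closed submonoids of $\R$.
\end{theorem}

\begin{proof}
If $S(\sigma)=S(\sigma')$, then the dual flows are cocycle conjugate by Proposition \ref{prop:duals}. Since $A$ and $A'$ are stable, Remark \ref{rmk:takai} shows that $\alpha$ and $\alpha'$ are cocycle conjugate. Conversely, cocycle conjugate flows have conjugate duals, so $S(\sigma)=S(\sigma')$ by \eqref{eq:invariant}.

The invariant is a closed submonoid by Proposition \ref{prop:ideals}. Any closed submonoid is realised in Example \ref{ex:flows}\ref{ex:Fock} by taking $h$ to have that spectrum.
\end{proof}

\subsection{Conjugacy of the gauge flows}

Let $E$ be non-trivial and let $\alpha=\gamma$ be the gauge flow. By Proposition \ref{prop:ideals}, the ideals of $B$ other than $0$ and $B$ are the $I_c=I_{[c,\infty)}$ for $c\in\R$, and they increase strictly with $c$. We will use square-integrable elements in the manner of Rieffel and Meyer (see \cite{Mey}).

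\begin{prop}\label{prop:corner}
There is $c\in\R$ such that $\gamma$ is conjugate to the restriction of the bidual flow to the hereditary subalgebra $\overline{I_c(B\rtimes_{\widehat\gamma}\R)I_c}$.
\end{prop}

\begin{proof}
On the Hilbert $A$-module $Y=L^2(\R,A)$, define
\begin{align*}
(a\eta)(t)&=\gamma_t(a)\eta(t),&(\lambda_s\eta)(t)&=\eta(t+s),\\
(M_p\eta)(t)&=e^{ipt}\eta(t),&(\Theta_s\eta)(t)&=\gamma_s(\eta(t-s)).
\end{align*}
The first line is the regular representation of $B$, which is faithful and commutes with $\Theta$. Together with $M$, it gives the Takai isomorphism $B\rtimes_{\widehat\gamma}\R\cong\cK(Y)$. Under this isomorphism the bidual flow is $\Ad\,\Theta$.

For $f\in L^2_b(E)$, we claim that $(T_fa)(t)=\gamma_t(\ell_f)^*a$ defines an adjointable map $T_f\colon A\to Y$. By Plancherel's theorem, for $\xi\in L^2(E)$,
\[
\int_\R\|\gamma_t(\ell_f)^*\xi\|^2\,dt=2\pi\int_0^\infty\|\ell_{f(s)}^*\xi\|^2\,ds\le2\pi\|f\|_2^2\|\xi\|^2.
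\]
So the truncations of $T_f$ to compact intervals, which are adjointable, have norm at most $\sqrt{2\pi}\|f\|_2$. For $g\in L^2_b(E)$, Plancherel's theorem also shows that $\|(\sigma_tf)^*g\|_2$ and $\|g^*(\sigma_tf)\|_2$ are square-integrable in $t$. These sections are supported in a fixed bounded interval. By \eqref{eq:products}, $\|\gamma_t(\ell_f)^*\ell_g\|$ is therefore square-integrable in $t$. Hence the truncations converge on the dense span of the sets $\ell_gA$. Their adjoints converge on $C_c(\R,A)$. This proves the claim, and we have
\[
\|T_f\|\le\sqrt{2\pi}\|f\|_2,\qquad T_f^*\eta=\int\gamma_t(\ell_f)\eta(t)\,dt,\qquad\Theta_sT_f=T_f\gamma_s .
\]

Next, we show that $T_fT_g^*\in B$. For $\eta\in C_c(\R,A)$,
\[
(T_fT_g^*\eta)(t)=\int\gamma_t(k(s))\eta(t+s)\,ds,\qquad k(s)=\ell_f^*\gamma_s(\ell_g).
\]
It follows that $M_p^*T_fT_g^*M_p=T_{w_pf}T_{w_pg}^*$ for $p>0$. By Lemma \ref{lemma:unit}\ref{u:1}, the map $p\mapsto M_p^*T_fT_g^*M_p$ is thus norm-continuous. So its Fej\'er means converge in norm to $T_fT_g^*$. These means are the elements of $B$ given by the functions $(1-|s|/n)_+k(s)$ in $C_c(\R,A)$.

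Let $\cG$ be the closed linear span of the operators $bT_f$, for $b\in B$ and $f\in L^2_b(E)$. It is separable, and it contains each $T_f$ because $T_fT_f^*\in B$. The closed span $I$ of $\cG\cG^*$ is a non-zero ideal of $B$. Since $\lambda_sT_f=T_{\sigma_sf}$ and $f\mapsto T_f$ is antilinear, we have $h(\Lambda)T_f=T_{\bar h(-N)f}$ for $h\in C_0(\R)$. Letting $h$ run through an approximate unit of $C_0(-\infty,0)$ shows that $I\subseteq I_0$. Hence $I=I_c$ for some real number $c\le0$.

Now $\cG^*$ is a full, countably generated right Hilbert $I$-module. Its algebra of compact operators is Morita equivalent to $I$. It is therefore purely infinite and has no maximal ideals, so it has no non-zero unital quotients. By \cite[Theorem 4.24]{KR}, it is stable. Using \cite[Proposition 7.4]{Lan} and the stability of $I$, we get isomorphisms of Hilbert $I$-modules
\[
\cG^*\cong\ell^2\otimes\cG^*\cong\ell^2\otimes I\cong I.
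\]

The map $T^*\otimes\eta\mapsto T^*\eta$ is an isometry $\cG^*\otimes_IY\to A$ which intertwines $1\otimes\Theta$ and $\gamma$. It is onto, since each $\ell_fa$ is a limit of vectors $T_f^*\eta$. Therefore
\[
A\cong\cG^*\otimes_IY\cong I\otimes_IY\cong\overline{IY}
\]
as equivariant Hilbert $A$-modules. Passing to compact operators, we conclude that $\gamma$ is conjugate to $\Ad\,\Theta$ on $\cK(\overline{IY})=\overline{I\cK(Y)I}$.
\end{proof}

\begin{theorem}\label{thm:gauge}
The gauge flows of any two non-trivial product systems are conjugate.
\end{theorem}

\begin{proof}
Both flows are gapless with invariant $[0,\infty)$. Let $c$ and $c'$ be the numbers given by Proposition \ref{prop:corner}. By Proposition \ref{prop:duals} with $d=c'-c$, the dual flows are cocycle conjugate via an isomorphism $\varphi$ with $\varphi(I_c)=I'_{c'}$. The isomorphism $\widetilde\varphi$ from Remark \ref{rmk:takai} intertwines the bidual flows and maps $\overline{I_c(B\rtimes\R)I_c}$ onto $\overline{I'_{c'}(B'\rtimes\R)I'_{c'}}$. By Proposition \ref{prop:corner}, its restriction gives the required conjugacy.
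\end{proof}

\begin{rmk}\label{rmk:gap}
Theorem \ref{thm:classif} does not extend to flows with a gap. In Example \ref{ex:flows}\ref{ex:Fock}, take $\mathfrak k=\mathbb C$ and $h=1$, so that $H$ is the number operator and $S(\sigma)=\{0,1,2,\ldots\}$. Let $f(t)$ be $e^{-t}$ times the vacuum vector, and let $g\in C_c(-1,1)$ satisfy $g(0)=1$. Then $\pi_0([\ell_f^*,\ell_f]g(\Lambda))$ is the self-commutator of convolution by $e^{-t}$ on the vacuum sector $L^2(0,\infty)$, which has rank one. So the crossed product is not $\cO_\infty$-stable. By Theorem \ref{thm:regular}, this flow is not cocycle conjugate to the gapless flow with the same invariant.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ArvI} W.~Arveson. Continuous analogues of Fock space. \emph{Mem. Amer. Math. Soc.}, 80(409), 1989.

\bibitem{ArvII} W.~Arveson. Continuous analogues of Fock space II: the spectral $\C$-algebra. \emph{J. Funct. Anal.}, 90, 1990.

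\bibitem{ArvIII} W.~Arveson. Continuous analogues of Fock space III: singular states. \emph{J. Operator Theory}, 22, 1989.

\bibitem{ArvBook} W.~Arveson. \emph{Noncommutative dynamics and $E$-semigroups}. Springer, 2003.

\bibitem{Bro} L.~G. Brown. Continuity of actions of groups and semigroups on Banach spaces. \emph{J. London Math. Soc.}, 62, 2000.

\bibitem{CNS} J.~Christensen, R.~Neagu, and G.~Szab\'o. On a Rokhlin property for abelian group actions on $\C$-algebras. arXiv:2504.12730.

\bibitem{GabeO2} J.~Gabe. A new proof of Kirchberg's $\cO_2$-stable classification. \emph{J. Reine Angew. Math.}, 761, 2020.

\bibitem{GabeLift} J.~Gabe. Lifting theorems for completely positive maps. \emph{J. Noncommut. Geom.}, 16, 2022.

\bibitem{GS} J.~Gabe and G.~Szab\'o. The dynamical Kirchberg--Phillips theorem. \emph{Acta Math.}, 232, 2024.

\bibitem{Hir04} I.~Hirshberg. $\C$-algebras of Hilbert module product systems. \emph{J. Reine Angew. Math.}, 570, 2004.

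\bibitem{Hir05} I.~Hirshberg. On the universal property of Pimsner--Toeplitz $\C$-algebras and their continuous analogues. \emph{J. Funct. Anal.}, 219, 2005.

\bibitem{Kat} T.~Katsura. On crossed products of the Cuntz algebra $\cO_\infty$ by quasi-free actions of abelian groups. In \emph{Operator algebras and mathematical physics}. Theta, 2003.

\bibitem{KR} E.~Kirchberg and M.~R{\o}rdam. Non-simple purely infinite $\C$-algebras. \emph{Amer. J. Math.}, 122, 2000.

\bibitem{Kis96} A.~Kishimoto. A Rohlin property for one-parameter automorphism groups. \emph{Comm. Math. Phys.}, 179, 1996.

\bibitem{Kis02} A.~Kishimoto. Rohlin flows on the Cuntz algebra $\cO_2$. \emph{Internat. J. Math.}, 13, 2002.

\bibitem{Lan} E.~C. Lance. \emph{Hilbert $\C$-modules}. Cambridge University Press, 1995.

\bibitem{Lie} V.~Liebscher. Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces. \emph{Mem. Amer. Math. Soc.}, 199(930), 2009.

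\bibitem{LP} H.~Lin and N.~C. Phillips. Approximate unitary equivalence of homomorphisms from $\cO_\infty$. \emph{J. Reine Angew. Math.}, 464, 1995.

\bibitem{Mey} R.~Meyer. Generalized fixed point algebras and square-integrable group actions. \emph{J. Funct. Anal.}, 186, 2001.

\bibitem{Nea} R.~Neagu. Generic classification of the quasi-free flows on the Cuntz algebra $\cO_2$. arXiv:2509.00829.

\bibitem{Pop} G.~Popescu. Poisson transforms on some $\C$-algebras generated by isometries. \emph{J. Funct. Anal.}, 161, 1999.

\bibitem{Ror} M.~R{\o}rdam. \emph{Classification of nuclear, simple $\C$-algebras}. Encyclopaedia Math. Sci. 126, Springer, 2002.

\bibitem{SzaSSA} G.~Szab\'o. Strongly self-absorbing $\C$-dynamical systems. \emph{Trans. Amer. Math. Soc.}, 370, 2018.

\bibitem{SzaFlows} G.~Szab\'o. The classification of Rokhlin flows on $\C$-algebras. \emph{Comm. Math. Phys.}, 382, 2021.

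\bibitem{ZacMem} J.~Zacharias. Continuous tensor products and Arveson's spectral $\C$-algebras. \emph{Mem. Amer. Math. Soc.}, 143(680), 2000.

\bibitem{ZacPI} J.~Zacharias. Pure infiniteness of spectral algebras. \emph{J. Funct. Anal.}, 178, 2000.

\end{thebibliography}
\end{document}
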